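# Graph centers in near-linear time under combinatorial nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic $O(m\log^2 n)$-time algorithms for the weighted center problem on graphs with convex balls (including all bridged graphs), on Helly graphs and on bipartite Helly graphs, and for the diameter of Helly graphs. The previous bounds were of order $m\sqrt n$ or $m^{3/2}$, even without weights. In a $\delta$-hyperbolic graph with convex balls we find an unweighted center in $O(m\log(2+\delta))$ time. This contains Ducoffe's linear-time theorem for $\frac12$-hyperbolic graphs as a special case. Finally, whenever all radius functions of a graph are $G^p$-unimodal, for fixed $p$, we find a center with polylogarithmically many breadth-first searches and local improvement steps.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices, $m$ edges and distance $d$. For weights $\pi:V\to\mathbb R_{\ge0}$, the *radius function* is $\operatorname{ecc}_\pi(v)=\max_x\pi(x)d(v,x)$. A minimizer is a *weighted center*, or a *center* when $\pi\equiv1$. Under the Hitting Set Conjecture, finding a center of a general sparse graph requires essentially quadratic time [1]. The question is which metric properties make the problem easy.

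Ducoffe [16] settled this for Gromov hyperbolicity. A center of a $\frac12$-hyperbolic graph can be found in linear time, while the quadratic lower bound already holds for $1$-hyperbolic graphs. We show that near-linear time needs no bound on hyperbolicity. It holds throughout the following standard classes of nonpositively curved graphs.

Write $B(x,r)$ for a ball and $I(u,v)$ for the set of vertices on shortest $uv$-paths.

- A *CB-graph* has convex balls: every ball containing $u$ and $v$ contains $I(u,v)$. Chordal, bridged (systolic) and weakly bridged graphs are CB-graphs. So are $\alpha_1$-metric graphs, which include the $\frac12$-hyperbolic graphs (see [5, 16]).
- In a *Helly graph*, pairwise intersecting balls have a common vertex.
- A *bipartite Helly graph* is a bipartite graph with the same property for *half-balls*, the intersections of balls with one side of the bipartition.

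### Previous and new bounds

The middle column lists the best bounds known to us. A star marks a randomized algorithm. All bounds in the last column are deterministic.

| Class and problem | Previous | This paper |
|---|---|---|
| $\alpha_1$-metric, center | $O(m^{1.71})$ [9], $\tilde O(m^{3/2})^*$ [4] | $O(m)$ |
| (Weakly) bridged, center | $O(m\sqrt n)$ [4] | $O(m\log n)$ |
| CB, center | $\tilde O(m^{3/2})^*$ [4] | $O(m\log n)$ |
| CB, weighted center | $\tilde O(m^{3/2})^*$ [4] | $O(m\log^2n)$ |
| Helly, center and diameter | $O(m\sqrt n)$ [11] | $O(m\log^2n)$ |
| Helly, bipartite Helly or weakly bridged, weighted center | $\tilde O(m\sqrt n)^*$ [4, 15] | $O(m\log^2n)$ |

Near-linear algorithms for weighted centers were known for chordal, distance-hereditary, dually chordal and chordal bipartite graphs [17], and for cube-free median graphs [4]. The *value* of the radius of a Helly or bipartite Helly graph was known to be computable in randomized near-linear time [12]. That value determines the diameter of a Helly graph only up to one.

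**Theorem A.** In a CB-graph, a weighted center can be found deterministically in $O(m\log^2n)$ time. A center can be found deterministically in $O(m\log(2+\delta))$ time, where $\delta\le n$ is the hyperbolicity, which need not be known.

Since $\alpha_1$-metric graphs are $1$-hyperbolic [10], this is linear time for them.

**Theorem B.** In a Helly or bipartite Helly graph, a weighted center can be found deterministically in $O(m\log^2n)$ time. In a Helly graph, so can the diameter and a diametral pair.

Following [4], call $G$ *$G^p$-unimodal* if, for every $\pi$, every vertex $v$ that minimizes $\operatorname{ecc}_\pi$ on $B(v,p)$ is a weighted center. An *improvement oracle* takes $(\pi,v)$ and returns a better vertex in $B(v,p)$ if one exists. All the classes above are $G^2$-unimodal. The general method of [4, 15] makes $\tilde O(\sqrt n)$ oracle calls, which is the source of the $m\sqrt n$ barrier discussed in [4]. We remove this barrier in general.

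**Theorem C.** Fix $p\ge1$. In a $G^p$-unimodal graph, a weighted center can be found with high probability in $O(m\log^5n)$ time plus $O(\log^3n)$ calls to an improvement oracle. Without the oracle, the same time suffices to find a vertex of eccentricity at most $\operatorname{rad}(G)+O(\log^2n)$.

Under the Hitting Set Conjecture, the oracle cannot be dropped from the exact statement, even for $p=2$ [4].

Sections 3, 4 and 5 prove the three theorems and are independent of one another. We assume that products of weights and integers can be computed and compared in constant time.

## 2. Systems of balls

A *system* is a function $r:V\to\mathbb Z_{\ge0}$. Put
$$B_x=B(x,r(x)),\qquad C=C(r)=\bigcap_xB_x,$$
$$\varepsilon_x(v)=\max\{0,d(v,x)-r(x)\},\qquad f(v)=f_r(v)=\max_x\varepsilon_x(v).$$
The system is *feasible* if $C\ne\emptyset$. A vertex $v$ *violates* $x$ if $\varepsilon_x(v)>0$. One breadth-first search (BFS) computes all $\varepsilon_x(v)$. Clearly $f(v)\le d(v,C)$.

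A *solver* returns a vertex of $C$ whenever $r$ is feasible. We check every output by BFS and stop every routine at its time bound. Thus a solver also detects infeasibility, and we only need to analyze feasible systems.

**Lemma 2.1.** A weighted center can be found with $O(\log n)$ solver calls and $O(n\log^2n)$ additional time.

*Proof.* For $\lambda\ge0$, let $r_\lambda(x)$ be the largest integer $j<n$ with $\pi(x)j\le\lambda$. Then $\operatorname{ecc}_\pi(v)\le\lambda$ exactly when $v\in C(r_\lambda)$. The optimal value occurs in one of the $n$ sorted lists $(\pi(x)j)_{0\le j<n}$.

Search these lists in the standard way. Keep the interval of undecided entries of each list, and test the weighted median of their medians, using the interval lengths as weights. This decides at least a quarter of the undecided entries and takes $O(n\log n)$ additional time. ∎

A *repair routine* is a solver that is also given a vertex $v$ with $f(v)=1$. From a vertex with $f(v)=t$ we reach $C$ by at most $t$ repairs, applied to $r+t-1,\dots,r+1,r$.

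## 3. Graphs with convex balls

In this section $G$ is a CB-graph. Equivalently,
$$y\in I(a,b)\ \Longrightarrow\ d(y,x)\le\max\{d(a,x),d(b,x)\}\quad\text{for all }x.\tag{1}$$

### 3.1 Parents and split edges

For $k=d(v,x)$, define the *parents* and *grandparents* of $v$ towards $x$ by
$$P_x(v)=\{u:d(u,v)=1,\ d(u,x)=k-1\},\qquad S_x(v)=\{z:d(z,v)=2,\ d(z,x)=k-2\}.$$
Let $W_x(v)$ consist of the grandparents adjacent to every parent. Let $L_x(v)$ be the clique of grandparents adjacent to every other grandparent. Each of these sets can be computed in $O(m)$ time.

An edge $uv$ is *$x$-split* if $d(u,x)=d(v,x)$ and $P_x(u)\cap P_x(v)=\emptyset$. Convexity gives three facts.

- **(F1)** Each $P_x(v)$ is a clique. In particular, the common neighbors of two nonadjacent vertices form a clique, so there is no induced 4-cycle. Also $W_x(v)\subseteq L_x(v)$.
- **(F2)** If $A$ and $K$ are disjoint cliques, the sets $N(a)\cap K$, for $a\in A$, are nested.
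- **(F3)** If $uv$ is $x$-split, $a\in P_x(u)$ and $b\in P_x(v)$, then $d(a,b)\ge2$ and $v\in I(u,b)$.

For (F1), two nonadjacent parents would have $v$ in their interval, contradicting (1). Two incomparable neighborhoods in (F2), or an edge $ab$ in (F3), would create an induced 4-cycle.

We import one structural result, the triangle–pentagon condition of Chalopin, Chepoi and Giocanti [5], in the following form.

**(TPC)** *If $uv$ is $x$-split, then $S_x(u)\cap S_x(v)\neq\emptyset$.*

The next two properties also appear in [5]. We derive them for completeness.

**Lemma 3.1.** (a) If $d(v,x)\ge2$, then $W_x(v)\ne\emptyset$. (b) If $uv$ is $x$-split, then $S_x(u)=S_x(v)$.

*Proof.* (a) Suppose two parents $a,b$ of $v$ have no common parent. By (TPC) they have a common grandparent $t$, adjacent to some $a'\in P_x(a)$ and $b'\in P_x(b)$. By (F3) and (1), $t\in I(a',b')\subseteq B(v,2)$. This contradicts $d(t,x)=d(v,x)-3$.

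Hence, for fixed $a\in P_x(v)$, the neighborhoods of the vertices of $P_x(a)$ cover $P_x(v)$. By (F2), one of them contains $P_x(v)$.

(b) Suppose $t\in S_x(u)\cap S_x(v)$, $z\in S_x(u)$ and $d(z,t)\le1$. Choose $b\in P_x(v)$ adjacent to $t$. Then $u,b\in B(z,2)$ and $v\in I(u,b)$, so $z\in S_x(v)$.

A vertex of $W_x(u)$ is within distance one of every vertex of $S_x(u)$. Starting from (TPC) and applying the previous paragraph twice gives $S_x(u)\subseteq S_x(v)$. Equality follows by symmetry. ∎

### 3.2 Geometric convergence

**Lemma 3.2.** Let $w\in W_x(v)$. Then $d(q,w)<d(q,v)$ if either

1. $d(q,x)<d(q,v)$, or
2. $d(q,x)\le d(v,x)-2$.

*Proof.* In both cases $q\ne v$. Choose $y\in P_q(v)$. We first show $d(y,x)\le d(v,x)$. In case 2 this follows from (1), since $y\in I(v,q)$. In case 1, the contrary would give $v\in I(y,x)$, although both $y$ and $x$ are closer to $q$ than $v$ is.

Next, $w\in I(y,x)$. This follows from the definition of $W_x(v)$ if $y\in P_x(v)$, or if $y$ and $v$ have a common parent towards $x$. Otherwise $vy$ is $x$-split and Lemma 3.1(b) applies.

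In case 1 we conclude that $d(q,w)\le\max\{d(q,y),d(q,x)\}<d(q,v)$.

In case 2, follow a shortest path from $y$ to $w$. Each step $a\to b$ satisfies $d(a,x)>d(b,x)\ge d(q,x)$. By (1), $a\notin I(b,q)$, so $d(b,q)\le d(a,q)$. Hence $d(q,w)\le d(q,y)<d(q,v)$. ∎

Case 1 recovers the $G^2$-unimodality proved in [4]: for every feasible system,
$$d(v,C)\le2f(v).\tag{2}$$
Indeed, suppose $f(v)=1$, $c\in C$ and $d(v,c)\ge2$. A vertex of $W_c(v)$ satisfies the constraints that $v$ satisfies, by (1), and those that $v$ violates, by case 1. For $f(v)=t$, apply this to $r+t-1,\dots,r$.

Case 2 gives a discrete version of the relaxation method for linear inequalities [2, 21]. If $t=f(v)\ge2$, a *round* chooses $x$ with $\varepsilon_x(v)=t$ and then replaces $v$ by a vertex of $W_x(v)$, $\lfloor t/2\rfloor$ times in succession.

**Lemma 3.3.** A round takes $O(m)$ time. On a feasible system, it multiplies $d(v,C)$ by at most $5/6$.

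*Proof.* After a BFS from $x$, a step only scans the adjacency lists of $v$ and its parents. Different steps scan vertices in different BFS layers, which gives the time bound.

Before each step, $d(v,x)\ge r(x)+2$. By Lemma 3.2, the step strictly decreases the distance to *every* vertex of $C$. The total decrease is at least $\lfloor t/2\rfloor\ge t/3$, which by (2) is at least a sixth of the initial distance to $C$. ∎

Thus $O(\log n)$ rounds produce a vertex with $f(v)\le1$. It remains to repair it in linear time.

### 3.3 Evaluating a clique

The following is a variant of the clique procedures in [4, 16].

**Lemma 3.4.** For a clique $K$, the values $E(k)=\sum_x\varepsilon_x(k)$, for all $k\in K$, can be computed in $O(m)$ time.

*Proof.* Let $\ell(x)=d(x,K)$, let $\operatorname{pr}(x)$ be the set of vertices of $K$ nearest to $x$, and write $N_K(a)=N(a)\cap K$. A *predecessor* of $x$ is a neighbor $y$ with $\ell(y)=\ell(x)-1$.

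For $x\notin K$, choose $g(x)$ maximizing $|N_K(g(x))|$ among the vertices at distance $\ell(x)-1$ from $x$. All $g(x)$ are computed during one BFS from $K$: take $g(x)=x$ if $\ell(x)=1$, and otherwise take the best $g(y)$ over the predecessors $y$.

We always have $N_K(g(x))\subseteq\operatorname{pr}(x)$. If some $k\in K$ lies outside $\operatorname{pr}(x)$, equality holds, because a vertex of $W_x(k)$ is adjacent to all of $\operatorname{pr}(x)$.

For each $a$ with $\ell(a)=1$, fix $\kappa(a)\in N_K(a)$. In BFS order, *mark* a vertex $x$ with $\ell(x)\ge2$ if some predecessor $y$ is marked or satisfies $\kappa(g(y))\notin N(g(x))$. These $O(m)$ adjacency queries can be answered together in $O(m)$ time by grouping them by $g(x)$.

The set $\operatorname{pr}(x)$ is the union of the sets $\operatorname{pr}(y)$ over its predecessors. Induction therefore gives:

- If $x$ is marked, then $\operatorname{pr}(x)=K$. Indeed, either some $\operatorname{pr}(y)$ equals $K$, or $\operatorname{pr}(x)\ne N_K(g(x))$.
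- If $x\notin K$ is unmarked, then $\operatorname{pr}(x)=N_K(g(x))$. Indeed, $g(y)$ and $g(x)$ both lie in the clique $P_x(\kappa(g(y)))$, so (F2) and maximality give $N_K(g(y))\subseteq N_K(g(x))$.

If $r(x)>\ell(x)$, then $x$ contributes nothing to $E(k)$. Otherwise it contributes $\ell(x)-r(x)+1$, minus one if $k\in\operatorname{pr}(x)$. Vertices of $K$ and marked vertices are handled directly. For the rest, count how many have each value of $g(x)$ and pass these counts along the edges into $K$. ∎

We use two $O(m)$-time subroutines. Each *succeeds* if it finds a vertex of $C$.

**Near$(v)$.** Return $v$ if $v\in C$. Otherwise choose $x$ violated by $v$ and look for a vertex of $C$ in the clique $P_x(v)$, using Lemma 3.4. This succeeds whenever $d(v,C)\le1$.

**Probe$(K)$**, for a clique $K$. Fail if $K$ is empty. Otherwise:

1. Choose $k\in K$ minimizing $E(k)$ and run Near$(k)$.
2. If this fails, choose $x$ violated by $k$. Choose $g\in P_x(k)$ with the most neighbors in $\{u\in K:d(u,x)=d(k,x)\}$ and run Near$(g)$.
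3. If this also fails, report the pair $(k,x)$.

**Lemma 3.5.** Suppose $c\in C$ is adjacent to $u\in K$ and Probe$(K)$ fails, reporting $(k,x)$. Then $uk$ is an $x$-split edge and $c\in P_x(u)$.

*Proof.* Since Near$(k)$ fails, $d(k,c)=2$ and $u\in I(k,c)$. By (1), $\varepsilon_y(u)\le\varepsilon_y(k)$ for every $y$. The choice of $k$ forces equality for every $y$. Hence $d(u,x)=d(k,x)>r(x)\ge d(c,x)$, and $c\in P_x(u)$.

If $u$ and $k$ had a common parent, then (F2) and the choice of $g$ would give $g\in P_x(u)$. Then $d(g,c)\le1$ by (F1), and Near$(g)$ would succeed. ∎

### 3.4 Repair in linear time

Split edges are thus the only obstruction to a probe. We show that one further probe overcomes this obstruction.

**Lemma 3.6.** Let $uv$ be $y$-split with $d(u,y)=3$, and put $S=S_y(u)=S_y(v)$. Every vertex $z$ within distance two of each of $u,v,y$ satisfies $d(z,S)\le1$.

*Proof.* We use the identity $S_a(b)=P_b(a)$, valid when $d(a,b)=3$. In particular, $S=P_u(y)=P_v(y)$.

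Suppose $d(z,S)\ge2$. Then $d(z,y)=2$. Let $s$ be a common neighbor of $z$ and $y$. Since $s\notin S$, we have $d(s,u)=d(s,v)=3$ and $z\in P_u(s)\cap P_v(s)$.

A vertex of $P_u(y)\cap P_u(s)$ would lie in $S$ and, by (F1), within distance one of $z$. So $ys$ is $u$-split. Likewise it is $v$-split. Lemma 3.1(b) now gives
$$P_y(u)=P_s(u)=:A,\qquad P_y(v)=P_s(v)=:A'.$$
Hence $uv$ is also $s$-split.

Choose $w\in W_s(u)$ and $w'\in W_y(v)$. By Lemma 3.1(b), $w$ is adjacent to all of $A$ and to some $a'\in A'$, while $w'$ is adjacent to all of $A'$ and to some $a\in A$. Since $d(a,a')\ge2$, (F1) gives $d(w,w')\le1$. But $w\in P_u(s)$ and $w'\in P_u(y)$, contradicting (F3) for the $u$-split edge $ys$. ∎

**Lemma 3.7.** If $uv$ is $x$-split and $c\in C\cap P_x(u)$, then Probe$(L_x(v))$ succeeds.

*Proof.* Choose $t\in W_x(u)$. It is adjacent to $c$ and lies in $L_x(u)=L_x(v)$. Suppose the probe fails, reporting $(t',x')$. By Lemma 3.5, $tt'$ is $x'$-split and $c\in P_{x'}(t)$.

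Choose $z\in W_{x'}(t)$. It is adjacent to $c$ and, by Lemma 3.1(b), to some $c'\in P_{x'}(t')$. By (F3), $z\in I(c,c')$. So (1) shows that
$$\text{every common neighbor of $t$ and $t'$ is within distance two of $z$.}\tag{3}$$

Both $t$ and $t'$ have neighbors in $P_x(v)$, so by (F2) they have a common neighbor $b\in P_x(v)$. Since $b$ has two parents, $d(b,x)\ge2$. Choose $y\in W_x(b)$. Then $y$ is adjacent to $t$ and $t'$, and $d(y,u)=d(y,v)=3$. Parents of $u$ or $v$ towards $y$ are also parents towards $x$, so $uv$ is $y$-split.

By (3), $d(z,y)\le2$ and $d(z,b)\le2$. The path through $c$ gives $d(z,u)\le2$. Since $v\in I(u,b)$, also $d(z,v)\le2$. Lemma 3.6 yields $o\in P_u(y)$ with $d(o,z)\le1$.

The clique $P_u(y)$ contains $o,t,t'$, and $d(o,x')\le d(z,x')+1=d(t,x')-1$. So $o$ is a common parent of $t$ and $t'$ towards $x'$, a contradiction. ∎

**Proposition 3.8.** CB-graphs have an $O(m)$-time repair routine.

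*Proof.* Let $f(v)=1$ and let $v$ violate $x$. Run the following until one succeeds:

1. Near$(v)$;
2. Probe$(L_x(v))$;
3. Probe$(P_x(v))$, which on failure reports a pair $(k,x')$;
4. Probe$(L_{x'}(k))$.

Suppose step 1 fails. By (2), there is $c\in C$ with $d(v,c)=2$. If $c$ has a neighbor in $P_x(v)$, then step 3 or step 4 succeeds, by Lemmas 3.5 and 3.7.

Otherwise, let $u$ be a common neighbor of $v$ and $c$. Since $u\notin P_x(v)$, (1) gives $d(u,x)=d(v,x)$, and so $c\in P_x(u)$. A common parent of $u$ and $v$ would be adjacent to $c$. Hence $uv$ is $x$-split, and step 2 succeeds by Lemma 3.7. ∎

### 3.5 Proof of Theorem A

Lemma 3.3 and Proposition 3.8 give an $O(m\log n)$-time solver. Lemma 2.1 gives the weighted bound.

For the unweighted bound, let $\gamma(v)=\operatorname{ecc}(v)-\operatorname{rad}(G)$. For an integer $s\ge1$, let Try$(s)$ run eight rounds from $v$ on the constant system $r\equiv\operatorname{ecc}(v)-2s$, stopping early if $f\le1$. If the eccentricity has dropped by at least $s$, the call succeeds and updates $v$. Otherwise, or if $r<0$, it fails.

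If $\gamma(v)\ge2s$, the system is feasible and $d(v,C)\le4s$. Since $(5/6)^8<1/4$, the call succeeds. So failure implies $\gamma(v)<2s$.

Start from a vertex with $\gamma(v)=O(1+\delta)$, which the algorithm of [6] finds in $O(m)$ time without knowing $\delta$. Call Try$(s)$ for $s=1,2,4,\dots$ until the first failure. This takes $O(\log(2+\delta))$ calls.

Then halve $s$ repeatedly down to $1$, at each value calling Try$(s)$ until it fails. We enter each value with $\gamma(v)<4s$, so at most three calls succeed there. At the end $\gamma(v)\le1$, and one repair with $r\equiv\operatorname{ecc}(v)-1$ either finds a center or shows that $v$ is one. ∎

## 4. Helly graphs

For an integer $\alpha\ge0$, a graph is *$\alpha$-weakly Helly* [13] if pairwise intersecting balls have a common vertex after all radii are increased by $\alpha$. Helly graphs satisfy this with $\alpha=0$. Bipartite Helly graphs satisfy it with $\alpha=1$, because the enlarged balls pairwise intersect within a fixed side of the bipartition.

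### 4.1 Getting close

The algorithm repeatedly adds a smallest ball meeting all previous balls. If this continues for long with large radii, the Helly property produces more than $n$ distinct vertices. The argument draws on the dimension theory of tight spans [14] and on ladder-based algorithms [19].

**Proposition 4.1.** Given $\alpha$ and a feasible system in an $\alpha$-weakly Helly graph, a vertex $q$ with $f(q)=O((\alpha+1)\log n)$ can be found deterministically in $O(m\log n)$ time.

*Proof.* Put
$$k=\lfloor\log_2n\rfloor+1,\qquad\beta=2\alpha+1,\qquad M=2\beta k+\alpha.$$
Maintain a list $\mathcal B$ of pairwise intersecting balls, stored as center–radius pairs. Initially it consists of all $(x,r(x))$. Recall that $B(y,s)$ meets $B(y',s')$ exactly when $d(y,y')\le s+s'$. For $i=1,\dots,k$:

1. Choose $q_i\in\bigcap_{j<i}\bigl(B(q_j,\rho_j+\alpha)\cap B(x_j,s_j+\alpha)\bigr)$, with $q_1$ arbitrary.
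2. Compute $\rho_i=\max_{(y,s)\in\mathcal B}(d(q_i,y)-s)$, and let $(x_i,s_i)$ attain the maximum.
3. If $\rho_i<M$, return $q_i$. Otherwise add $(q_i,\rho_i)$ to $\mathcal B$.

Step 3 preserves pairwise intersection, so the set in step 1 is nonempty. Each iteration uses two BFSs, from $q_i$ and from $x_i$. A returned vertex has $f(q_i)<M$.

Suppose no vertex is returned. For any integers $0\le a_1\le\dots\le a_k\le k$, consider the $2k$ balls
$$Y_i=B(q_i,\rho_i-\beta a_i),\qquad Z_i=B(x_i,s_i+\beta a_i).$$
Their radii are nonnegative, and they pairwise intersect:

- $Z_i$ meets $Z_j$, since both contain balls of $\mathcal B$.
- For $i\le j$, $Y_i$ meets $Z_j$, since $d(q_i,x_j)\le\rho_i+s_j$ and $a_i\le a_j$.
- For $i<j$, $Y_j$ meets both $Y_i$ and $Z_i$, since $d(q_j,q_i)\le\rho_i+\alpha$, $d(q_j,x_i)\le s_i+\alpha$ and $\rho_j\ge2\beta k+\alpha$.

So some vertex $z$ lies in all these balls after enlargement by $\alpha$. Since $d(q_i,x_i)=\rho_i+s_i$, the triangle inequality gives
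$$|d(z,q_i)-(\rho_i-\beta a_i)|\le\alpha\qquad(1\le i\le k).$$
As $\beta>2\alpha$, the vertex $z$ determines the sequence $(a_i)$. There are $\binom{2k}k\ge2^k>n$ such sequences, a contradiction. ∎

### 4.2 Repair

Local steps for these classes are known [4, 15, 18]. We include the form we need, using the gate technique of [18].

**Lemma 4.2.** In a Helly or bipartite Helly graph, $C(r)\cap N(v)$ can be computed in $O(m)$ time for any $r$ and $v$. Moreover, there is an $O(m)$-time repair routine.

*Proof.* Consider a constraint $x$ and put $k=d(v,x)$. If $r(x)\ge k+1$, it allows all of $N(v)$. If $r(x)\le k-2$, it allows none. In the bipartite case, $r(x)=k\ge1$ can be replaced by $k-1$, by parity. If $r(x)=0$, only $x$ is allowed.

In the remaining cases $r(x)\ge1$ and $j=k-r(x)+1\in\{1,2\}$, with $j=2$ in the bipartite case. Every $h\in I(v,x)$ with $d(v,h)=j$ satisfies
$$B(h,1)\cap N(v)\subseteq B_x\cap N(v).$$
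Equality holds for some such $h$. To see this, apply the Helly property to $B(x,r(x)-1)$, $B(v,j)$ and the balls $B(u,1)$ for $u\in B_x\cap N(v)$. In the bipartite case, use their halves on the side of $v$.

It therefore suffices to choose such an $h$ maximizing $|B(h,1)\cap N(v)|$. For each $j$, these choices are found for all $x$ by propagating maxima along a BFS from $v$. Finally, intersect the sets $B(h,1)\cap N(v)$ by scanning the adjacency list of each distinct chosen $h$ once.

Now let $r$ be feasible and $f_r(v)\le1$. In a Helly graph, $B(v,1)$ meets every $B_x$, so it meets $C$. This gives the repair routine.

In a bipartite Helly graph, suppose first that $C$ meets the side opposite to $v$. The halves of the $B_x$ on that side pairwise intersect, and each meets $N(v)$. So $C$ meets $N(v)$. Otherwise, $C(r+1)$ meets the opposite side, and the same argument finds a neighbor $u$ of $v$ with $f_r(u)\le1$. The first case then applies at $u$. ∎

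### 4.3 Proof of Theorem B

Proposition 4.1, followed by $O(\log n)$ repairs, is an $O(m\log n)$-time solver. Lemma 2.1 gives a weighted center.

Now let $G$ be Helly, with a center $c$ and radius $R$. The balls of radius $R-1$ have no common vertex, so two of them are disjoint. Hence $\operatorname{diam}(G)\in\{2R-1,2R\}$. Use Lemma 4.2 to compute the set $Z$ of centers in $B(c,1)$. We claim that
$$\operatorname{ecc}(y)\le2R-1\iff d(y,Z)\le R-1.$$
The reverse implication is the triangle inequality. For the forward one, the balls $B(y,R-1)$, $B(c,1)$ and $B(x,R)$, $x\in V$, pairwise intersect, and a common vertex lies in $Z$. So one BFS from $Z$ determines the diameter and finds a vertex of eccentricity $2R$ if there is one.

If the diameter is $2R-1$, order the vertices $x_1,\dots,x_n$. By binary search and Lemma 4.2, find the least $i$ with
$$B(c,1)\cap\bigcap_{j\le i}B(x_j,R-1)=\emptyset.$$
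Two of these balls are disjoint. Neither is $B(c,1)$, and by minimality one is $B(x_i,R-1)$. Thus $\operatorname{ecc}(x_i)=2R-1$. In either case, a final BFS gives a diametral pair. ∎

## 5. All $G^p$-unimodal graphs

Let $G$ be $G^p$-unimodal. Hidden constants may depend on $p$. "With high probability" means with probability at least $1-n^{-a}$, for any prescribed constant $a$. Put
$$h=12p,\qquad\Delta=\lceil p\ln(2n)\rceil,\qquad\Gamma=p\Delta.$$
For $A\subseteq V$, let $H(A)$ be the intersection of all balls containing $A$.

### 5.1 Moving and averaging

Suppose $r$ is feasible and $f(v)=1$. For $\pi(x)=1/(r(x)+1)$ we have $\operatorname{ecc}_\pi(v)=1$, while $\operatorname{ecc}_\pi(u)<1$ exactly when $u\in C$. So an improvement oracle is a repair routine that moves by at most $p$. Iterating gives, for every $v$,
$$d(v,C)\le p\,f(v).\tag{4}$$

Given vertices $v,c$ and an integer $s\ge0$, apply (4) to the system $r(x)=\max\{d(c,x),d(v,x)-s\}$, which $c$ satisfies. We obtain a vertex $u$ with
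$$d(u,v)\le ps,\qquad d(u,x)\le\max\{d(c,x),d(v,x)-s\}\quad\text{for all }x.\tag{5}$$
Call $u$ an *$s$-step from $v$ towards $c$*. It lies in $H(\{v,c\})$. These steps are used only in the analysis.

**Lemma 5.1.** Let $r$ be any system, and let $\mu$ be a probability distribution on $V$ with $\mu(B_x)\ge1-1/h$ for all $x$. Then some $z\in H(\operatorname{supp}\mu)$ has $f(z)\le\Delta$.

*Proof.* Choose $z\in H(\operatorname{supp}\mu)$ minimizing $\Phi(z)=\sum_x\exp(\varepsilon_x(z)/p)$. Draw $c$ from $\mu$, and let $u$ be a 1-step from $z$ towards $c$. Then $u\in H(\operatorname{supp}\mu)$.

Each term of $\Phi$ grows by a factor less than $3$. If $c\in B_x$, then $\varepsilon_x(u)\le\max\{0,\varepsilon_x(z)-1\}$. So a term with $\varepsilon_x(z)>0$ is multiplied, in expectation, by at most
$$\exp(-1/p)+3/h\le1-1/(4p).$$
A term with $\varepsilon_x(z)=0$ has expected new value at most $1+1/(4p)$. Therefore
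$$\Phi(z)\le\mathbb E\,\Phi(u)\le\Bigl(1-\frac1{4p}\Bigr)\Phi(z)+\frac n{2p}.$$
Thus $\Phi(z)\le2n$, which gives $f(z)\le\Delta$. ∎

### 5.2 Estimating the distance to $C$

The next test uses sampling and reweighting in the manner of [8, 20]. See also [12].

**Lemma 5.2.** Given a feasible system and a vertex $q$, in $O(m\log^2n)$ time one can compute an intersection $Q$ of balls $B_x$ such that, with high probability, $d(q,C)\le d(q,Q)+\Gamma$.

*Proof.* To test an integer $\rho$, set $X=B(q,\rho)$ and give every vertex weight one. Repeat the following $T=\lceil h(a+2)\log_2n\rceil$ times.

> Independently draw $c$ uniformly from $X$, and $x$ from $V$ with probability proportional to its weight. Replace $X$ by $X\cap B_x$. Double the weight of every $y$ with $c\notin B_y$.

The test *fails* if $X$ is ever empty, and *passes* otherwise. It uses $O(\log n)$ BFSs.

Let $\Omega$ be the total weight, and let $\theta=\Pr[c\notin B_x]$ in a given iteration. By independence, that iteration multiplies $|X|\Omega$ by $(1-\theta)(1+\theta)\le1$ in expectation. Initially $|X|\Omega\le n^2$. By Markov's inequality, the probability that the test passes with final weight $\Omega>n^{a+2}$ is at most $n^{-a}$.

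If it passes with $\Omega\le n^{a+2}$, every $B_y$ misses at most $T/h$ of the $T$ sampled vertices $c$. Lemma 5.1 gives $z\in B(q,\rho)$ with $f(z)\le\Delta$. By (4), $d(q,C)\le\rho+\Gamma$.

If it fails, the intersection $Q$ of the sampled balls satisfies $d(q,Q)>\rho$.

The test fails at $\rho=-1$, with $Q=V$, and passes at $\rho=n$. Binary search finds $\rho$ at which it passed while failing at $\rho-1$. Return the set $Q$ from that failed test. ∎

### 5.3 A counting lemma

Put
$$k=\lfloor\log_2n\rfloor+2,\qquad s_0=\Gamma+k\Delta+1,\qquad\Lambda=(p+1)^hs_0=O(\log^2n).$$

**Lemma 5.3.** There do not exist vertices $q_1,\dots,q_k$ and intersections of balls $Q_1,\dots,Q_k$ such that $\rho_i:=d(q_i,Q_i)>\Lambda$ for all $i$, and $q_j\in Q_i\cap B(q_i,\rho_i+\Gamma)$ for all $j\ne i$.

*Proof.* Suppose they exist. The $q_i$ are distinct, since $q_i\notin Q_i$. For nonempty $J\subseteq\{1,\dots,k\}$, put $H_J=H(\{q_j:j\in J\})$. Let $D_i=\rho_i+\Gamma$. Then $H_J\subseteq B(q_i,D_i)$ for every $i$, and $H_J\subseteq Q_i$ for $i\notin J$.

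We construct $z_J\in H_J$ such that $d(z_J,q_i)\le D_i-\sigma_{|J|}$ for all $i\in J$, where
$$\sigma_t=\begin{cases}(p+1)^{h-t}s_0,&t\le h,\\ s_0-(t-h)\Delta,&t>h.\end{cases}$$
The construction is by induction on $t=|J|$.

- If $J=\{i\}$, take $z_J=q_i$.
- If $1<t\le h$, choose $i\in J$ and take a $\sigma_t$-step from $z_{J\setminus\{i\}}$ towards $q_i$. By (5), the new distance to $q_i$ is at most $D_i-\sigma_t$. The other distances grow by at most $p\sigma_t=\sigma_{t-1}-\sigma_t$.
- If $t>h$, each ball $B(q_i,D_i-\sigma_{t-1})$, $i\in J$, contains $z_{J\setminus\{j\}}$ for every $j\in J\setminus\{i\}$. Apply Lemma 5.1 to these balls and the distribution of $z_{J\setminus\{j\}}$ for uniform $j\in J$, giving all other vertices radius $n$.

Every $\sigma_t$ with $t\le k$ exceeds $\Gamma$. Hence $d(z_J,q_i)<\rho_i$ for $i\in J$. For $i\notin J$ we have $z_J\in Q_i$, so $d(z_J,q_i)\ge\rho_i$. The $2^k-1>n$ vertices $z_J$ are therefore distinct, a contradiction. ∎

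### 5.4 Proof of Theorem C

Given a feasible system, start with $X=V$ and repeat:

1. Draw $q$ uniformly from $X$. Compute $Q_q$ by Lemma 5.2 for the current system, and put $\rho_q=d(q,Q_q)$.
2. If $\rho_q\le\Lambda$, return $q$.
3. Otherwise replace $r(q)$ by $\min\{r(q),\rho_q+\Gamma\}$, and replace $X$ by $X\cap Q_q\cap B(q,\rho_q+\Gamma)$.

As long as the estimates of Lemma 5.2 are correct, the current system stays feasible and $X$ contains its solution set. A returned vertex then has $f(q)\le\Lambda+\Gamma$ for the original system.

To analyze an iteration, imagine that $Q_q$ has been generated for every $q\in X$ before $q$ is drawn. Say that $q$ *removes* $q'\in X$ if $\rho_q\le\Lambda$ or $q'\notin Q_q\cap B(q,\rho_q+\Gamma)$. Every vertex removes itself.

Join two distinct vertices of $X$ if one removes the other. By Lemma 5.3, this graph has no independent set of size $k$. If it has $e$ edges, Turán's theorem gives $2e+|X|\ge|X|^2/k$. There are thus at least $e+|X|\ge|X|^2/(2k)$ ordered pairs in which the first vertex removes the second. So a uniformly random $q$ removes at least a $1/(2k)$ fraction of $X$ in expectation.

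Let $Y_i=|X|$ after $i$ iterations if the algorithm is still running and all estimates have been correct, and let $Y_i=0$ otherwise. In the first case $Y_i\ge1$. We have shown that
$$\mathbb E\,Y_i\le n\bigl(1-1/(2k)\bigr)^i.$$
Together with a union bound over the estimates, this shows that $O(\log^2n)$ iterations suffice with high probability. They take $O(m\log^4n)$ time and produce a vertex with $f(q)=O(\log^2n)$.

A further $O(\log^2n)$ oracle calls turn this vertex into a solution. Lemma 2.1 proves the exact statement.

For the approximation, run the oracle-free part on constant systems $r\equiv R$, and call a run successful if it returns a vertex of eccentricity at most $R+\Lambda+\Gamma$. With high probability, every tested $R\ge\operatorname{rad}(G)$ is successful. Binary search therefore finds a successful $R\le\operatorname{rad}(G)$. ∎

## 6. Limits and open questions

The diameter statement of Theorem B cannot extend to CB-graphs under the Strong Exponential Time Hypothesis, because diameter is already hard on split graphs [3], although their centers can be found in linear time [7].

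We do not improve the $O(m\sqrt n)$ bound of [11] for computing *all* eccentricities of a Helly graph. It also remains open whether Theorem C can be derandomized, and whether its dependence on $p$ can be made polynomial.

## References

1. A. Abboud, V. Vassilevska Williams, J. Wang. Approximation and fixed parameter subquadratic algorithms for radius and diameter in sparse graphs. SODA 2016.
2. S. Agmon. The relaxation method for linear inequalities. *Canad. J. Math.* 6 (1954).
3. M. Borassi, P. Crescenzi, M. Habib. Into the square: on the complexity of some quadratic-time solvable problems. *Electron. Notes Theor. Comput. Sci.* 322 (2016).
4. J. Chalopin, V. Chepoi, F. Dragan, G. Ducoffe, Y. Vaxès. On $G^p$-unimodality of radius functions in graphs: structure and algorithms. arXiv:2503.15011.
5. J. Chalopin, V. Chepoi, U. Giocanti. Graphs with convex balls. arXiv:2201.01599.
6. V. Chepoi, F. Dragan, B. Estellon, M. Habib, Y. Vaxès. Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces and graphs. SoCG 2008.
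7. V. Chepoi, F. Dragan. A linear-time algorithm for finding a central vertex of a chordal graph. ESA 1994.
8. K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42 (1995).
9. F. Dragan, G. Ducoffe. $\alpha_i$-metric graphs: radius, diameter and all eccentricities. arXiv:2305.02545.
10. F. Dragan, G. Ducoffe. $\alpha_i$-metric graphs: hyperbolicity. arXiv:2404.14792.
11. F. Dragan, G. Ducoffe, H. Guarnera. Fast deterministic algorithms for computing all eccentricities in (hyperbolic) Helly graphs. arXiv:2102.08349.
12. F. Dragan, G. Ducoffe, M. Habib, L. Viennot. Certificates in P and subquadratic-time computation of radius, diameter, and all eccentricities in graphs. SODA 2025; arXiv:1803.04660.
13. F. Dragan, H. Guarnera. Helly-gap of a graph and vertex eccentricities. arXiv:2005.01921.
14. A. Dress. Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups. *Adv. Math.* 53 (1984).
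15. G. Ducoffe. Distance problems within Helly graphs and $k$-Helly graphs. arXiv:2011.00001.
16. G. Ducoffe. A fine-grained dichotomy for the center problem on Gromov hyperbolic graphs. ICALP 2026, LIPIcs 374, article 82.
17. G. Ducoffe. Beyond trees: the weighted center problem on Gromov hyperbolic graphs. ESA 2026, LIPIcs 388, article 133.
18. G. Ducoffe, F. Dragan. A story of diameter, radius and Helly property. arXiv:1910.10412.
19. G. Fabiański, M. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019.
20. M. Grigoriadis, L. Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. *Oper. Res. Lett.* 18 (1995).
21. T. Motzkin, I. Schoenberg. The relaxation method for linear inequalities. *Canad. J. Math.* 6 (1954).
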